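\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\cO}{{\mathcal O}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Tor}{\operatorname{Tor}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Ranks of Koszul flattenings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the rank of every Koszul flattening of a general three-way
tensor of given format and given tensor rank, in any characteristic.
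This gives the exact range in which these flattenings detect border rank.
We also compute the Betti numbers of a general graded module concentrated
in two consecutive degrees, and prove for generic instances the degree one
case of the heuristic behind the Support-Minors attack on MinRank.  The
main step realizes a flattening as a connecting map for an exterior power
of a vector bundle on an elliptic curve.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$, $B$, and $C$ be vector spaces of positive dimensions $a$, $b$,
and $c$ over an algebraically closed field $k$, and let
$T : B \to A \otimes C$ be a linear map, regarded as a tensor in
$A \otimes B^* \otimes C$.  For $0 \leq p \leq a-1$, the $p$th
{\em Koszul flattening\/} of $T$ is the linear map
\begin{equation}\label{eqn:flat}
T^{\wedge p} : \Lambda^p A \otimes B \longrightarrow \Lambda^{p+1} A \otimes C,
\qquad \omega \otimes \beta \longmapsto \omega \wedge T(\beta) \,.
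\end{equation}
If $T$ has rank one, then $T^{\wedge p}$ has rank $\binom{a-1}{p}$.  The
minors of $T^{\wedge p}$ therefore give equations for the variety
$\sigma_R$ of tensors of border rank at most $R$.  Landsberg and Ottaviani
used these equations, which extend those of Strassen \cite{strassen}, to
bound the border rank of matrix multiplication \cite{LO}.

To know when the equations are nontrivial, and when they distinguish
$\sigma_R$ from $\sigma_{R+1}$, one must know the rank of $T^{\wedge p}$
at a general point of $\sigma_R$.  Most work on this question concerns
square flattenings, with $a = 2p+1$ and $b = c$.  These were studied by
Landsberg \cite{landsberg} and by Derksen and Makam \cite{DM}, and Lovitz
has recently given an explicit tensor with invertible flattening for
$a=b=c=2p+1$ \cite[Thm.~5.2]{lovitz}.  For other formats, Kothari, Moitra,
and Wein \cite{KMW} proved that the generic rank is $R\binom{a-1}{p}$ when
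$p = \lfloor ac/(b+c) \rfloor$ and
\[
R \leq (b+c)\Big(1 - \frac{1+\alpha}{a}\Big) - a\,,
\qquad \alpha = \max(b/c,\,c/b) \,.
\]
They point out that this value could conceivably persist until it exceeds
one of the dimensions in (\ref{eqn:flat}).

In this paper we answer the question for all $a$, $b$, $c$, $p$, and $R$.
It is easy to reduce to $R \geq a$.  If $b \geq a-p$ or $c \geq p+1$, we
show that a general $T \in \sigma_R$ then satisfies
\begin{equation}\label{eqn:main}
\rank T^{\wedge p} = \binom{a-1}{p} \cdot
\min\Big\{ R,\ \frac{ab}{a-p},\ \frac{ac}{p+1} \Big\} \,.
\end{equation}
This is the largest value allowed by the rank of $T$ and the size of the
matrix.  In the remaining case, $b < a-p$ and $c < p+1$, the flattening is
never injective or surjective, and its generic rank is
\begin{equation}\label{eqn:except}
\rank T^{\wedge p} = b \binom{a}{p} - \sum_{i=0}^{p-c} (-1)^i
\binom{b+c+i}{b-1} \binom{c-1+i}{c-1} \binom{a}{p-c-i} \,.
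\end{equation}
In particular, all the flattenings (\ref{eqn:flat}) of a general tensor
have maximal rank if and only if $a \leq b+c$.

The same matrix occurs in cryptanalysis.  The MinRank problem asks for a
nontrivial linear combination of rank at most $r$ of $K$ given
$m \times n$ matrices.  Bardet et al.\ \cite{BBC} introduced the
Support-Minors equations for this problem, and predicted that an instance
with a planted solution is solved by direct linearization when
\begin{equation}\label{eqn:sm}
m \binom{n}{r+1} \geq K \binom{n}{r} - 1 \,.
\end{equation}
This is the degree one case of a heuristic which is used to estimate the
security of post-quantum cryptosystems.  The heuristic has been studied by
Cabarcas, Gaggero, and Gorla \cite{CGG}, whose main theorem assumes
$K \geq m(n-r)$, and by Bardet and Gilard \cite{BG}.  Both papers
specialize from a matrix of variables.  As far as we know, the prediction
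has not been proved for the small values of $K$ to which (\ref{eqn:sm})
refers.  We prove it for generic planted instances in every
characteristic.  We do not treat the higher degrees of the heuristic, nor
random instances over a fixed small field.

When $b = a-p$ and $c = p+1$, an invertible flattening is provided by the
multiplication of binary forms, see \cite[Ch.~14]{GKZ} and \cite{ES} for
related constructions.  Direct sums of this example give maximal rank when
there is an integer between $b/(a-p)$ and $c/(p+1)$.  The difficulty is to
remove this condition.  We do so by passing from the projective line to an
elliptic curve, which carries semistable bundles of every rational slope.
An extension of a line bundle by a trivial bundle defines a tensor, and
the kernel and cokernel of its flattening are the cohomology groups of a
twisted exterior power of the extension.  Exterior powers of bundles on
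curves are a familiar tool for computing syzygies; we borrow this idea
from work on the minimal resolution conjecture \cite{FMP, FL}.

Section~\ref{sec:flat} contains notation and elementary reductions.  In
Section~\ref{sec:elliptic} we construct tensors from bundles on an
elliptic curve, and in Section~\ref{sec:formula} we use them to prove the
rank formula.  Sections~\ref{sec:betti} and~\ref{sec:minrank} give the
applications to Betti numbers and to MinRank.  The exceptional case
(\ref{eqn:except}) needs a different and more classical argument, which is
postponed to Section~\ref{sec:nondeg}.

\section{Koszul flattenings}\label{sec:flat}

In this section we collect the facts about flattenings which need only
linear algebra.  Throughout the paper we write
\[
s = a-p, \qquad t = p+1, \qquad \kappa = \binom{a-1}{p}, \qquad
u = \frac{ab}{s}, \qquad v = \frac{ac}{t} \,.
\]
Then $s+t = a+1$, and the source and target of $T^{\wedge p}$ have
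dimensions $\kappa u$ and $\kappa v$.

Let $\sigma_R \subset A \otimes B^* \otimes C$ be the closure of the set
of sums of $R$ tensors of rank at most one.  It is irreducible, and it is
the whole space when $R$ is large.  Let $\rho = \rho(a,b,c,p,R)$ be the
largest rank of $T^{\wedge p}$ for $T \in \sigma_R$.  This rank is
attained on a dense open subset of $\sigma_R$, and it is a non-decreasing
function of $R$.  Since $T^{\wedge p}$ is linear in $T$, we have
\begin{equation}\label{eqn:upper}
\rho \leq \kappa \min\{R,u,v\} \,.
\end{equation}
To prove equality it is enough to find one tensor in $\sigma_R$ which
attains this bound.

\begin{lemma}\label{lemma:fail}
Let $T$ be any tensor.  If $c < t$ then $T^{\wedge p}$ is not injective,
and if $b < s$ then $T^{\wedge p}$ is not surjective.
\end{lemma}
\begin{proof}
Suppose $c \leq p$ and choose $0 \neq \beta \in B$.  Then
$T(\beta) \in A' \otimes C$ for some subspace $A' \subset A$ of dimension
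$p$, so $\Lambda^p A' \otimes \beta$ lies in the kernel.

Suppose $b < a-p$ and choose $0 \neq \gamma \in C^*$.  The vectors
$(1 \otimes \gamma) T(\beta)$ span a subspace $A'' \subset A$ of
codimension at least $p+1$.  The nonzero map
$\Lambda^{p+1}A \otimes C \to \Lambda^{p+1}(A/A'')$ induced by $\gamma$
vanishes on the image of $T^{\wedge p}$.
\end{proof}

\begin{lemma}\label{lemma:format}
Suppose $T \in \sigma_R$.  If $T^{\wedge p}$ is surjective, then every
format $(a,b',c')$ with $b' \geq b$ and $1 \leq c' \leq c$ has a tensor of
border rank at most $R$ with surjective $p$th flattening.  If
$T^{\wedge p}$ is injective, the same holds with injective flattening for
$1 \leq b' \leq b$ and $c' \geq c$.
\end{lemma}
\begin{proof}
Compose $T$ with linear maps $B' \to B$ and $C \to C'$, chosen surjective
in the first case and injective in the second.
\end{proof}

\begin{lemma}\label{lemma:small}
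For $1 \leq R < a$ we have
\[
\rho(a,b,c,p,R) = \sum_{j} \binom{a-R}{j}\, \rho(R,b,c,p-j,R) \,,
\]
where the sum is over all $j \geq 0$ such that $0 \leq p-j \leq R-1$.
\end{lemma}
\begin{proof}
A sum of $R$ tensors of rank one lies in $A' \otimes B^* \otimes C$ for
some subspace $A' \subset A$ of dimension $R$.  Write $A = A' \oplus A''$.
The $p$th flattening over $A$ is the direct sum over $j$ of the identity
on $\Lambda^j A''$ tensored with the $(p-j)$th flattening over $A'$.  A
general sum of $R$ tensors of rank one in $A' \otimes B^* \otimes C$
maximizes the ranks of all the summands at once.
\end{proof}

\section{Bundles on an elliptic curve}\label{sec:elliptic}

Fix an elliptic curve $X$ over $k$ with origin $o$, and let $\tau_x$
denote translation by $x \in X$.  Following Mukai \cite{mukai}, we call a
vector bundle $\cE$ on $X$ {\em semihomogeneous\/} if for each $x \in X$
there is a line bundle $P \in \Pic^0 X$ with
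$\tau_x^* \cE \cong \cE \otimes P$.  Line bundles are semihomogeneous, and
so are tensor products and exterior powers of semihomogeneous bundles.

Atiyah proved, in arbitrary characteristic, that indecomposable bundles of
given coprime rank and degree exist, and that any two of them differ by
tensoring with an element of $\Pic^0 X$
\cite[Thm.~7 and its corollary]{atiyah}.  Such a bundle $\cE$ is therefore
semihomogeneous.  So is $\cE \otimes (P_1 \oplus \dots \oplus P_j)$ for
any $P_i \in \Pic^0 X$.  It follows that semihomogeneous bundles exist in
every positive rank and every degree.

The next lemma is well known.  We include a proof to show that no
assumption on the characteristic is needed.

\begin{lemma}\label{lemma:semi}
A semihomogeneous bundle $\cE$ is semistable.  If $\deg \cE < 0$ then
$H^0(\cE) = 0$, if $\deg \cE > 0$ then $H^1(\cE) = 0$, and if
$\deg \cE = 0$ then $\cE \otimes P$ has no cohomology for all but finitely
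many $P \in \Pic^0 X$.
\end{lemma}
\begin{proof}
Let $\cG \subset \cE$ be the first step of the Harder--Narasimhan
filtration, and set $\lambda_x = \tau_x^* \cO(o) \otimes \cO(-o)$.  If
$\tau_x^* \cE \cong \cE \otimes P$, then
$\tau_x^* \cG \cong \cG \otimes P$ by the uniqueness of $\cG$.  Taking
determinants gives $\lambda_x^{\deg \cE} \cong P^{\rank \cE}$ and
$\lambda_x^{\deg \cG} \cong P^{\rank \cG}$.  Thus every $\lambda_x$ is
killed by the integer $\deg \cG \rank \cE - \deg \cE \rank \cG$.  The
bundles $\lambda_x$ exhaust $\Pic^0 X$, so this integer is zero and $\cE$
is semistable.

The first two vanishing statements follow from semistability and Serre
duality.  In degree zero, a nonzero map $P^{-1} \to \cE$ makes $P^{-1}$
one of the finitely many Jordan--H\"older factors of $\cE$.  For all other
$P$ we have $H^0(\cE \otimes P) = 0$, and $H^1$ vanishes as well by
Riemann--Roch.
\end{proof}

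We say that a bundle $\cG$ is {\em almost generated\/} by a finite
dimensional space $H$ of sections if the evaluation map $H \to \cG(x)$ to
the fiber is surjective for all but finitely many $x$, and has corank at
most one for every $x$.  When $H$ is not mentioned we take
$H = H^0(\cG)$.

For $d \geq h \geq 1$, let $\cE_{h,d}$ denote a semihomogeneous bundle of
rank $h$ and degree $d$.  If $d > h$ it is globally generated, since
$H^1(\cE_{h,d}(-x)) = 0$ for all $x$.  If $d = h$ we always choose
$\cE_{h,h} = \cO(x_1) \oplus \dots \oplus \cO(x_h)$ with distinct points
$x_i$.  In both cases $\cE_{h,d}$ is almost generated.  When two such
bundles of slope one are used together, we choose their sets of points to
be disjoint.  With this convention, any extension of one bundle
$\cE_{h,d}$ by another is almost generated.  Indeed, sections of the
quotient lift because the subbundle has no $H^1$, so the corank of
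evaluation is at most the sum of the two coranks.

\begin{lemma}\label{lemma:sections}
Let $\cG$ be a bundle of rank $h+1 \geq 2$ which is almost generated by
$H$.  Then $h$ general elements of $H$ are linearly independent in every
fiber of $\cG$.  Given a nonzero map $L' \to \cG$ from a line bundle, they
can be chosen so that the induced map from $L'$ to the quotient of $\cG$
by these sections is nonzero.
\end{lemma}
\begin{proof}
If evaluation at $x$ is surjective, the $h$-tuples which are dependent at
$x$ have codimension two in $H^{\oplus h}$.  At each of the finitely many
other points they form a proper closed subset.  Since $X$ is a curve, the
union of these sets is not dense.  For the last claim, choose a point $x$
where evaluation is surjective and $L'(x) \to \cG(x)$ is nonzero.  A
general $h$-tuple spans a hyperplane of $\cG(x)$ which does not contain
the image of $L'(x)$.
\end{proof}

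We now attach a tensor to an exact sequence of vector bundles
\begin{equation}\label{eqn:ext}
0 \to A \otimes \cO \to \cU \to L \to 0 \,,
\end{equation}
where $L$ is a line bundle of degree $b+c$.  Let $F$ be a line bundle of
degree $-c$.  Then $H^0(F) = H^1(L \otimes F) = 0$, and the spaces
\[
B = H^0(L \otimes F), \qquad C = H^1(F)
\]
have dimensions $b$ and $c$.  Let $T : B \to A \otimes C$ be the
connecting map of the sequence (\ref{eqn:ext}) tensored with $F$.

\begin{lemma}\label{lemma:cohom}
The kernel and cokernel of $T^{\wedge p}$ are isomorphic to
$H^0(\Lambda^{t} \cU \otimes F)$ and $H^1(\Lambda^{t} \cU \otimes F)$,
respectively.
\end{lemma}
\begin{proof}
Since $L$ has rank one, (\ref{eqn:ext}) induces an exact sequence
\[
0 \to \Lambda^{p+1} A \otimes F \to \Lambda^{p+1} \cU \otimes F
\to \Lambda^p A \otimes L \otimes F \to 0 \,.
\]
The exterior product maps the tensor product of (\ref{eqn:ext}) with
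$\Lambda^p A \otimes F$ to this sequence, and is the identity on the right
hand terms.  By naturality, the connecting map of the displayed sequence
is $T^{\wedge p}$.  The lemma follows from the long exact cohomology
sequence.
\end{proof}

\begin{lemma}\label{lemma:border}
Let $1 \leq R < b+c$.  Suppose there is a line bundle $L'$ of degree
$b+c-R$ and a map $L' \to \cU$ whose composition with $\cU \to L$ is
nonzero.  Then $T \in \sigma_R$.
\end{lemma}
\begin{proof}
By Serre duality we have $C = H^0(F^{-1})^*$, and the class $e$ of
(\ref{eqn:ext}) lies in $A \otimes H^1(L^{-1}) = A \otimes H^0(L)^*$.  Up
to sign, $T$ is the $A$-valued bilinear form
\[
T_e : H^0(L \otimes F) \times H^0(F^{-1}) \to A \,, \qquad
(\beta,\gamma) \mapsto e(\beta \gamma) \,.
\]
For an effective divisor $D$, let $\langle D \rangle \subset H^0(L)^*$ be
the annihilator of $H^0(L(-D))$.  By hypothesis $L' \cong L(-D)$ for an
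effective divisor $D$ of degree $R$, and the pullback of (\ref{eqn:ext})
to $L(-D)$ splits.  This means that $e \in A \otimes \langle D \rangle$.

If $D'$ consists of $R$ distinct points, then $\langle D' \rangle$ is
spanned by the evaluations at these points.  Each evaluation defines a
bilinear form of rank at most one, so $T_{e'} \in \sigma_R$ for all
$e' \in A \otimes \langle D' \rangle$.  Since $R < \deg L$, the spaces
$\langle D' \rangle$ form a vector bundle of rank $R$ on $\Sym^R X$.
Reduced divisors are dense in $\Sym^R X$ and $\sigma_R$ is closed, so
$T_e \in \sigma_R$ as well.
\end{proof}

\section{A formula for the rank}\label{sec:formula}

Together with Lemma~\ref{lemma:small}, the following theorem determines
$\rho(a,b,c,p,R)$ for all values of its arguments.

\begin{thm}\label{thm:main}
Let $R \geq a$ and let $T$ be a general element of $\sigma_R$.
\begin{enumerate}
\item[(i)] If $b \geq a-p$ or $c \geq p+1$, then the rank of
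$T^{\wedge p}$ is given by (\ref{eqn:main}).  If both inequalities hold,
this formula is also valid for $R < a$.
\item[(ii)] If $b < a-p$ and $c < p+1$, then the rank of $T^{\wedge p}$ is
given by (\ref{eqn:except}).
\end{enumerate}
\end{thm}

\begin{proof}
Assume first that $b \geq s$ and $c \geq t$.  Set $N = b+c \geq a+1$ and
\[
w = \frac{aN}{a+1} = \frac{su + tv}{s+t} \,.
\]
Then $w$ lies between $u$ and $v$, and $a \leq w \leq N-1$.  For
$R \geq w$ the right hand side of (\ref{eqn:main}) does not depend on $R$.
Since $\rho$ is non-decreasing in $R$, we may assume that
$a \leq R \leq \lceil w \rceil$.  In particular $R < N$.

We will choose an almost generated bundle $\cU$ of rank $a+1$ and degree
$N$, together with a nonzero map $L' \to \cU$ from a line bundle of degree
$N-R$.  Lemma~\ref{lemma:sections} then gives a sequence (\ref{eqn:ext})
in which $L' \to L$ is nonzero.  We take $F$ to be a general line bundle
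of degree $-c$.  The resulting tensor $T$ lies in $\sigma_R$ by
Lemma~\ref{lemma:border}, and it remains to check that it attains the
bound (\ref{eqn:upper}).

Suppose $R \leq w$.  Then $N - R \geq R/a \geq 1$, and we set
\[
\cE = \cE_{a,R}, \qquad L' = \cE_{1,N-R}, \qquad \cU = \cE \oplus L' \,.
\]
The bundle $\Lambda^t \cU \otimes F$ is the direct sum of the
semihomogeneous bundles $\Lambda^t \cE \otimes F$ and
$\Lambda^p \cE \otimes L' \otimes F$.  Their degrees are
\[
\binom{a}{t}\Big(\frac{tR}{a} - c\Big) = \kappa (R-v)
\quad\text{and}\quad
\binom{a}{p}\Big(\frac{pR}{a} + b - R\Big) = \kappa (u-R) \,.
\]
By Lemmas \ref{lemma:semi} and~\ref{lemma:cohom} and Riemann--Roch, the
kernel of $T^{\wedge p}$ has dimension
$\kappa \max(R-v,0) + \kappa \max(u-R,0)$.  Hence
\[
\rank T^{\wedge p} = \kappa \min(R,u) - \kappa \max(R-v,0) \,.
\]
If $R \leq v$, this equals $\kappa \min\{R,u,v\}$.  If $R > v$, then
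$R \leq w$ forces $R \leq u$, and the rank is $\kappa v$, which is again
$\kappa \min\{R,u,v\}$.

Suppose $R > w$.  We set $\cU = \cE_{a+1,N}$ and let $L'$ be any line
bundle of degree $N-R$.  Since $N-R < N/(a+1)$, the bundle
$\cU \otimes L'^{-1}$ has positive degree, so there is a nonzero map
$L' \to \cU$.  The bundle $\Lambda^t \cU \otimes F$ is semihomogeneous and
$F$ is general, so one of its two cohomology groups vanishes.  Thus
$T^{\wedge p}$ is injective or surjective, and its rank is
$\kappa \min(u,v) = \kappa \min\{R,u,v\}$.

This proves (\ref{eqn:main}) when $b \geq s$, $c \geq t$, and $R \geq a$.
For $R < a$ we observe that removing one summand of rank one lowers the
rank of a flattening by at most $\kappa$.  Therefore
\[
\rho(a,b,c,p,R) \geq \rho(a,b,c,p,a) - \kappa(a-R) = \kappa R \,,
\]
as required.

The case $(b,c,R) = (s,t,a)$ of what we have proved gives a tensor in
$\sigma_a$ with bijective flattening.  By Lemma~\ref{lemma:format},
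$\sigma_a$ contains a tensor with surjective flattening when $b \geq s$
and $c < t$, and one with injective flattening when $b < s$ and
$c \geq t$.  This completes the proof of (i).

Under the hypothesis of (ii) we have $a \geq b+c+1$, and the result
follows from Theorem~\ref{thm:nondeg} and Lemma~\ref{lemma:nondeg} below.
\end{proof}

\begin{cor}\label{cor:maximal}
For a general tensor $T$, the flattening $T^{\wedge p}$ has maximal rank
if and only if $b \geq a-p$ or $c \geq p+1$.  This holds for all $p$ if
and only if $a \leq b+c$.
\end{cor}
\begin{proof}
The first claim follows from Theorem~\ref{thm:main} for large $R$ and
Lemma~\ref{lemma:fail}.  It shows that the exceptional values of $p$ are
those with $c \leq p \leq a-b-1$, which gives the second.
\end{proof}

\begin{cor}\label{cor:equations}
Suppose $b \geq a-p$ and $c \geq p+1$.  If
\[
R < \min\Big\{\frac{ab}{a-p},\ \frac{ac}{p+1}\Big\} \,,
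\]
then the minors of $T^{\wedge p}$ of size $R\binom{a-1}{p}+1$ vanish on
$\sigma_R$, and they do not all vanish on $\sigma_{R+1}$.
\end{cor}

For larger $R$ there are no minors of this size, so the range in
Corollary~\ref{cor:equations} cannot be enlarged.

\begin{example}
Take $a = 5$ and $p = 2$.  If $b = c = 4$, then $T^{\wedge 2}$ is a
$40 \times 40$ matrix.  Its generic rank on $\sigma_R$ is $6R$ for
$R \leq 6$, and $40$ for $R \geq 7$.  If $b = c = 2$, it is a
$20 \times 20$ matrix, and (\ref{eqn:except}) shows that its generic rank
is $16$.
\end{example}

\section{Applications to Betti numbers}\label{sec:betti}

Let $S = \Sym(A^*)$ be a polynomial ring in $a$ variables.  A graded
$S$-module $M$ with $M_0 = B$, $M_1 = C$, and no other nonzero components
is the same thing as a tensor $T : B \to A \otimes C$.  Write
$\beta_{i,j} = \dim \Tor_i^S(M,k)_j$.  For $1 \leq i \leq a$, the part of
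degree $i$ of the Koszul complex of $M$ is the single map
$\Lambda^i A^* \otimes B \to \Lambda^{i-1} A^* \otimes C$.  The
isomorphisms $\Lambda^j A^* \cong \Lambda^{a-j} A$ identify this map with
$T^{\wedge (a-i)}$ up to sign.  Hence
\begin{equation}\label{eqn:betti}
\beta_{i,i} = b \binom{a}{i} - \rank T^{\wedge (a-i)} \,, \qquad
\beta_{i-1,i} = c \binom{a}{i-1} - \rank T^{\wedge (a-i)} \,.
\end{equation}
The only other nonzero Betti numbers are $\beta_{0,0} = b$ and
$\beta_{a,a+1} = c$.  Theorem~\ref{thm:main} thus gives the whole Betti
table of a general such module.  In particular, Corollary~\ref{cor:maximal}
settles the analogue of the minimal resolution conjecture for these
modules.

\begin{cor}
A general graded $S$-module with Hilbert function $(b,c)$ satisfies
$\beta_{i,i}\, \beta_{i-1,i} = 0$ for all $i \geq 1$ if and only if
$a \leq b+c$.
\end{cor}

Eisenbud, Fl{\o}ystad, and Weyman conjectured that all sufficiently large
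integral points on the ray of a pure diagram are Betti tables of modules
\cite{EFW}.  In regularity one we can say exactly which points occur.

\begin{cor}
Let $s,t \geq 1$ satisfy $s+t = a+1$.  There is an $S$-module of finite
length with $b \geq 1$ generators and a pure resolution of type
$(0,1,\dots,s-1,s+1,\dots,a+1)$ if and only if $s$ divides $bt$ and
$b \geq s$.
\end{cor}
\begin{proof}
Such a module is generated in degree zero and has its socle in degree one,
so it has Hilbert function $(b,c)$ for some $c \geq 1$.  Purity gives
$\beta_{s,s} = \beta_{s-1,s} = 0$, so $T^{\wedge(a-s)}$ is bijective.
Comparing dimensions gives $bt = cs$, and Lemma~\ref{lemma:fail} gives
$b \geq s$.

Conversely, let $b \geq s$ and $c = bt/s$.  Then $b+c \geq a+1$, so all
flattenings of a general tensor have maximal rank.  The difference
$b\binom{a}{i} - c\binom{a}{i-1}$ has the sign of $b(a+1-i) - ci$, which
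is the sign of $s-i$.  By (\ref{eqn:betti}) the resolution is pure of the
stated type.
\end{proof}

\section{Applications to the MinRank problem}\label{sec:minrank}

Let $M_1,\dots,M_K$ be $m \times n$ matrices and let
$1 \leq r < \min(m,n)$.  The matrix $M(x) = \sum x_l M_l$ has rank at most
$r$ if and only if its rows lie in the span of $r$ independent vectors
$z_1,\dots,z_r \in k^n$.  The {\em Support-Minors equations\/} of
\cite{BBC} state that $z = z_1 \wedge \dots \wedge z_r$ has zero exterior
product with each row of $M(x)$.  They are bilinear in $x$ and the
Pl\"ucker coordinates $z_I$.  To {\em linearize\/} them is to regard the
products $x_l z_I$ as independent unknowns.

Set $A = k^n$, $B = k^K$, $C = k^m$, and let $T$ send $x$ to
$M(x) \in A \otimes C$.  The equations then read
$T^{\wedge r}(z \otimes x) = 0$.  Thus the matrix of the linearized system
is the Koszul flattening with $(a,b,c,p) = (n,K,m,r)$.

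Instances which have a solution are in general not generic tensors, so
Theorem~\ref{thm:main} is not enough.  Let $\Pi$ be the set of tensors $T$
such that $T(\beta) \in A' \otimes C$ for some nonzero $\beta \in B$ and
some subspace $A' \subset A$ of dimension $p$.  This is the image of a
vector bundle over the product of $\PP(B)$ and a Grassmannian, so it is an
irreducible variety.

\begin{thm}\label{thm:planted}
Let $1 \leq p < \min(a,c)$.  For a general $T \in \Pi$ we have
\[
\dim \ker T^{\wedge p} =
\max\Big\{ 1,\ b\binom{a}{p} - c\binom{a}{p+1} \Big\} \,.
\]
\end{thm}

\begin{proof}
The right hand side is a lower bound for every $T \in \Pi$, since
$\Lambda^p A' \otimes \beta$ lies in the kernel.  It is therefore enough
to find one $T \in \Pi$ for which equality holds.  The second entry of the
maximum is $\kappa a(b/s - c/t)$, and $c \geq t$ by hypothesis.  If
$b < s$, we can restrict an example with $b = s$, whose kernel has
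dimension one, to a subspace of $B$ containing $\beta$.  So we may assume
that $b \geq s$.

Set $\cE' = \cE_{t,c}$ and $\cE'' = \cE_{s,b}$, and choose an extension
\begin{equation}\label{eqn:planted}
0 \to \cE' \to \cU \to \cE'' \to 0
\end{equation}
as follows.  If $b/s \leq c/t$, we replace $\cE''$ by $\cE'' \otimes P$
for a general $P \in \Pic^0 X$ and take the direct sum.  If $b/s > c/t$,
then $\Ext^1(\cE'',\cE') \neq 0$ by Riemann--Roch, and we take any
non-split extension.  In both cases $\cU$ is almost generated, of rank
$a+1$ and degree $b+c$.

Put $F = (\det \cE')^{-1}$.  By Lemma~\ref{lemma:sections} there is a
space $A'$ of $p$ sections of $\cE'$ with an exact sequence
\[
0 \to A' \otimes \cO \to \cE' \to F^{-1} \to 0 \,.
\]
The bundle $\cU/(A' \otimes \cO)$ has rank $s+1$, contains $F^{-1}$, and
is almost generated by the image of $H^0(\cU)$.  Applying
Lemma~\ref{lemma:sections} again, we extend $A'$ to a space $A$ of $a$
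sections of $\cU$ which gives a sequence (\ref{eqn:ext}), and for which
the induced map $\beta : F^{-1} \to L$ is nonzero.  Let $T$ be the tensor
defined by this sequence and $F$.  The last display maps to
(\ref{eqn:ext}), with $\beta$ as the map on the right.  Naturality of
connecting maps shows that $T(\beta) \in A' \otimes C$, so $T \in \Pi$.

By Lemma~\ref{lemma:cohom} we must compute the cohomology of
$\cG = \Lambda^t \cU \otimes F$.  The sequence (\ref{eqn:planted}) gives a
filtration of $\cG$ with quotients
\[
\cG_i = \Lambda^{t-i} \cE' \otimes \Lambda^i \cE'' \otimes F \,,
\qquad 0 \leq i \leq \min(s,t) \,,
\]
in which $\cG_0 = \cO$ is a subbundle of $\cG$.  Each $\cG_i$ is
semihomogeneous of slope $i(b/s - c/t)$.

If $b/s < c/t$, then $H^0(\cG_i) = 0$ for $i \geq 1$, so $H^0(\cG)$ has
dimension one.  If $b/s = c/t$ the same is true by Lemma~\ref{lemma:semi},
because the twist by $P$ changes $\cG_i$ by $P^i$, and $P \mapsto P^i$ has
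finite fibers.

Finally let $b/s > c/t$.  It suffices to show that $T^{\wedge p}$ is
surjective, that is, $H^1(\cG) = 0$.  Otherwise Serre duality gives a
nonzero map $f : \cG \to \cO$.  For $i \geq 1$ the bundle $\cG_i$ is
semistable of positive slope, so $\Hom(\cG/\cG_0, \cO) = 0$.  Hence $f$ is
nonzero on $\cG_0 = \cO$, and we may assume it is the identity there.
Consider the composition
\[
(\Lambda^{t-1} \cE' \otimes F) \otimes \cU \xrightarrow{\ \wedge\ } \cG
\xrightarrow{\ f\ } \cO \,.
\]
On $(\Lambda^{t-1} \cE' \otimes F) \otimes \cE'$ it is the perfect pairing
which identifies $\Lambda^{t-1} \cE' \otimes F$ with the dual of $\cE'$.
It therefore defines a map $\cU \to \cE'$ which is the identity on $\cE'$.
This splits (\ref{eqn:planted}), a contradiction.
\end{proof}

\begin{cor}\label{cor:sm}
Let $1 \leq r < \min(m,n)$.  For a general MinRank instance with a
solution, the linearized Support-Minors system has rank
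\[
\min\Big\{ m\binom{n}{r+1},\ K\binom{n}{r} - 1 \Big\} \,.
\]
Its solution space is the line spanned by the planted solution
$z \otimes x$ if and only if (\ref{eqn:sm}) holds.
\end{cor}

Planted instances can be parametrized by an affine space over the prime
field, and the corollary says that some minor of the required size is a
nonzero polynomial in the parameters.  For fixed $K$, $m$, $n$, and $r$,
the conclusion therefore holds for a random planted instance over
$\mathbb F_q$ with probability tending to one as $q \to \infty$.  The
argument gives no useful bound when $q$ is small.

\section{Nondegenerate tensors}\label{sec:nondeg}

It remains to prove part (ii) of Theorem~\ref{thm:main}.  Call $T$
{\em nondegenerate\/} if $(1 \otimes \gamma) T(\beta) \neq 0$ for all
nonzero $\beta \in B$ and $\gamma \in C^*$.

\begin{lemma}\label{lemma:nondeg}
If $R \geq a \geq b+c-1$, then a general element of $\sigma_R$ is
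nondegenerate.
\end{lemma}
\begin{proof}
Nondegeneracy is an open condition, so one example in $\sigma_a$ suffices.
Take $T = \sum_{i=1}^a e_i \otimes \lambda_i \otimes y_i$, where the $e_i$
form a basis of $A$, and the vectors $\lambda_i \in B^*$ and $y_i \in C$
are in linearly general position.  A nonzero $\beta$ is annihilated by at
most $b-1$ of the $\lambda_i$, and a nonzero $\gamma$ annihilates at most
$c-1$ of the $y_i$.  Since $a > b+c-2$, some coefficient
$\lambda_i(\beta)\gamma(y_i)$ is nonzero.
\end{proof}

The proof of the next theorem is the standard computation with a twisted
Koszul complex on a product of projective spaces, as used for resultants
and hyperdeterminants in \cite{GKZ} and for Tate resolutions of Segre
embeddings in \cite{CM}.

\begin{thm}\label{thm:nondeg}
If $T$ is nondegenerate, then the rank of $T^{\wedge p}$ is given by
(\ref{eqn:except}) for all $0 \leq p \leq a-1$.
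\end{thm}
\begin{proof}
Let $Y = \PP(B) \times \PP(C^*)$ be the product of the spaces of lines in
$B$ and $C^*$.  The tensor $T$ is a section of $A \otimes \cO(1,1)$ which
vanishes nowhere on $Y$.  Its Koszul complex is therefore exact, and after
a twist we obtain an exact complex with terms
\[
\cK^j = \Lambda^j A \otimes \cO(j-p-1-b,\ j-p) \,, \qquad 0 \leq j \leq a \,.
\]
By the K\"unneth formula, the only cohomology groups which can be nonzero
are:
\begin{itemize}
\item $H^{b+c-2}(\cK^{p-c-i})$ for $0 \leq i \leq p-c$, of dimension
$\binom{b+c+i}{b-1} \binom{c-1+i}{c-1} \binom{a}{p-c-i}$;
\item $H^{b-1}(\cK^p) = \Lambda^p A \otimes B$ and
$H^{b-1}(\cK^{p+1}) = \Lambda^{p+1} A \otimes C$;
\item $H^0(\cK^j)$ for $j \geq p+1+b$.
\end{itemize}
The Koszul differential induces $\pm T^{\wedge p}$ between the two groups
in the second line.

The spectral sequence with $E_1^{j,l} = H^l(\cK^j)$ converges to zero.
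The groups in the first line have total degree $p+b-2-i$, those in the
second have total degrees $p+b-1$ and $p+b$, and those in the third have
larger total degree.  Let $n_d$ be the dimension of $E_1$ in total degree
$d$, and let $r_d$ be the sum of the ranks of all differentials from total
degree $d$ to total degree $d+1$.  Then $n_d = r_{d-1} + r_d$.  The only
differential which can be nonzero in total degree $p+b-1$ is
$\pm T^{\wedge p}$, so
\[
\rank T^{\wedge p} = r_{p+b-1} = n_{p+b-1} - n_{p+b-2} + n_{p+b-3} - \cdots \,.
\]
This is formula (\ref{eqn:except}).
\end{proof}

\end{document}
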